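\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
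\newcommand{\calD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\HKR}{\mathrm{HKR}}

\title[The cyclic complex of a Lie algebroid]{The cyclic complex of a Lie algebroid\\ and a sharp index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mixed complex of the universal enveloping algebra of a locally free Lie algebroid of finite rank over an arbitrary ringed space in characteristic zero. It is canonically isomorphic, in the derived category, to the derived Poisson complex of the symmetric algebra. On the structure sheaf the comparison map is the Hochschild--Kostant--Rosenberg map multiplied by the Todd class, taken in the Hodge-filtered de Rham cohomology of the base. This lifts the index theorem of Blom and Posthuma, and lowers its degree shift from twice the rank of the Lie algebroid to twice the rank of the anchor. On smooth and complex manifolds the new shift is optimal for every Lie algebroid.
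\end{abstract}

\maketitle

\section*{Introduction}

A Lie algebroid $\calL$ has a commutative side, the Chevalley--Eilenberg complex $\Omega_\calL$, and a noncommutative side, the enveloping algebra $\calU(\calL)$. For the tangent sheaf these are the de Rham complex and the differential operators, and their comparison through cyclic homology is a form of the Riemann--Roch theorem \cite{bnt}. Blom and Posthuma \cite{bp} extended the comparison to locally free Lie algebroids of rank $r$ over a ringed space. They construct a character map from each version of the cyclic complex of $\calU(\calL)$ to $\Omega_\calL[2r]$. Their index theorem says that on the structure sheaf this map is the Hochschild--Kostant--Rosenberg (HKR) map multiplied by a Todd--Chern class.

Two questions remain. The character map is in general far from an isomorphism, so what is the cyclic complex itself? And is $2r$ the right shift? The shift is invisible in the periodic theory, but it governs the Hochschild and negative cyclic theories: lowering it by two means dividing by the periodicity operator $u$. We answer both questions.

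Let $(X,\calO_X)$ be a space with a sheaf of commutative algebras over a field $\K$ of characteristic zero. Write $\calD(X)$ for the derived category of sheaves of mixed complexes, $C(-)$ for the Hochschild mixed complex and $\Omega_X$ for the K\"ahler forms. The symmetric algebra $\Sym\calL$ is a Poisson algebra. We denote its Koszul--Brylinski mixed complex by $P(\Sym\calL)$, and the derived version by $\LL P(\Sym\calL)$; see \S\ref{poisson}. We say that the anchor $\rho$ has \emph{rank at most $s$} if $\rho^*\colon\Omega^{s+1}_X\to\Omega^{s+1}_\calL$ vanishes. This always holds for $s=r$.

\begin{maintheorem}
Let $\calL$ be a Lie algebroid over $(X,\calO_X)$, locally free of finite rank $r$, and let $\calE$ be a locally free $\calO_X$-module of finite rank $n\geq1$.
\begin{itemize}
\item[$i)$] There is a canonical isomorphism in $\calD(X)$, compatible with the filtration by order,
\[
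\LL\chi\colon C(\calU(\calL;\calE))\xrightarrow{\ \cong\ }\LL P(\Sym\calL).
\]
\item[$ii)$] Let $\chi$ be its composite with $\LL P\to P$. The diagram
\[
\xymatrix{C(\calO_X)\ar[d]\ar[rr]^{\HKR}&&\Omega_X\ar[d]^{\cup\Td(\calL)\ch(\calE)}\\
C(\calU(\calL;\calE))\ar[rr]_{\chi}&&P(\Sym\calL)}
\]
commutes, where the characteristic classes lie in $\prod_j\mathbb{H}^{2j}(X,\Omega_X^{\geq j})$.
\item[$iii)$] If the anchor has rank at most $s$, there is a canonical morphism $\Phi_s\colon C(\calU(\calL;\calE))\to\Omega_\calL[2s]$ in $\calD(X)$ whose restriction to $C(\calO_X)$ is
\begin{equation}\tag{$*$}\label{star}
f_0\otimes\dots\otimes f_k\mapsto\sum_j u^{s-k-j}\,\rho^*(\Td(\calL)\ch(\calE))_j\cup\frac{f_0\,d_\calL f_1\cdots d_\calL f_k}{k!}.
\end{equation}
\item[$iv)$] For a real Lie algebroid on a smooth manifold, or a holomorphic one on a complex manifold, the converse holds. If a morphism to $\Omega_\calL[2s]$ satisfies \eqref{star}, even just after inverting $u$, then the anchor has rank at most $s$.
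\end{itemize}
\end{maintheorem}

The case $s=r$ of $iii)$ gives the main theorem of \cite{bp}, for all versions of cyclic homology. The shift is strictly smaller for Atiyah algebroids, for actions with positive-dimensional stabilizers everywhere, and for cotangent algebroids of everywhere degenerate Poisson structures. Part $ii)$ moves the index theorem from the cohomology of $\calL$ to that of $X$. In particular, the Todd class of \cite{bp} and that of Calaque and Van den Bergh \cite{cvdb}, which are contrasted in \cite{bp}, are both images of the class in $ii)$.

Part $i)$ is known in important smooth cases. It is due to Kassel \cite{kassel} for Lie algebras, and goes back to Wodzicki \cite{wodzicki} and Brylinski \cite{brylinski} for differential operators. For deformation quantizations of manifolds, the comparison with the Poisson complex comes from formality for chains \cite{shoikhet,dolgushev,willwacher}, and the corresponding index formula is in \cite{cfw}. For Lie algebroids on manifolds, see Blom's thesis \cite{blom}, and see \cite{nt} for symplectic Lie algebroids. Formality for Hochschild chains has recently been extended to dg manifolds \cite{lsx}. What is new in $i)$ and $ii)$, to our knowledge, is that $\calO_X$ is arbitrary: it may be singular, non-reduced or non-Noetherian. We know of no earlier version of $iii)$ and $iv)$, even on manifolds. We do keep the hypothesis that $\calL$ is locally free of finite rank. We compare $\Phi_r$ with the map of \cite{bp} only in the periodic theory, on chains of bounded order (Remark \ref{unique}).

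As in \cite{bp}, we use jets to embed $\calU(\calL)$ in a bundle of Weyl algebras with a flat connection, and we glue over simplices. We do not use the cocycle of \cite{ffs}, the local Riemann--Roch theorem or formality. Instead we insert a trace with values in the Poisson complex into the formula of Jaffe, Lesniewski and Osterwalder \cite{jlo}, in its version with curvature \cite{gorokhovsky}. An algebraic use of that formula, with a trace on a bimodule generated by an exponential, is due to Perrot \cite{perrot} in the setting of pseudodifferential symbols. The Todd class appears as a Jacobian, as it does in \cite{markarian,kp}. To pass from $i)$ to $iii)$ we use the exponential of the Poisson contraction, as in \cite{cfw}.

Section \ref{sla} introduces the complexes and the gluing procedure. Section \ref{str} constructs the trace, and Section \ref{sch} the map $\chi$. In Section \ref{sit} we compute the leading term of $\chi$ and deduce the Main Theorem.

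\section{Lie algebroids and mixed complexes}\label{sla}

\subsection{Mixed complexes}
Gradings are cohomological, the Koszul sign rule applies, and $u$ has degree $2$. A mixed complex has anticommuting differentials $b$ and $B$ of degrees $1$ and $-1$. The complex $C(A)$ consists of normalized algebraic Hochschild chains, with $k$-chains in degree $-k$. For commutative $R$, the K\"ahler $k$-forms also sit in degree $-k$, and
\[
\HKR\colon C(R)\to(\Omega_R,0,d),\qquad f_0\otimes\dots\otimes f_k\mapsto\tfrac1{k!}f_0\,df_1\cdots df_k,
\]
is a morphism of mixed complexes. It is a quasi-isomorphism if $R$ is ind-smooth, that is, a filtered colimit of smooth algebras \cite[\S3.4]{loday}. The complex $\Omega_\calL$ has its usual grading, and is a mixed complex with $b=d_\calL$ and $B=0$.

An \emph{$S$-morphism} is a $\K[[u]]$-linear chain map $\sum_ju^jf_j\colon M[[u]]\to M'[[u]]$ for the differentials $b+uB$. It defines a morphism in the derived category of mixed complexes, which is invertible if $f_0$ is a quasi-isomorphism. A \emph{filtered quasi-isomorphism} is a quasi-isomorphism on every step $F_m$ of the given increasing filtrations.

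Call an open set \emph{small} if $\calL$ and $\calE$ are free on it. Our morphisms will be zigzags of $S$-morphisms of presheaves, whose backward arrows are quasi-isomorphisms on every small open set. One may therefore form the Hochschild, cyclic, negative or periodic complex before sheafifying, as is done in \cite{bp}.

\subsection{Enveloping algebras and jets}\label{jets}
Let $(R,L)$ be a Lie--Rinehart algebra with $L$ free of rank $r$, and let $E$ be a free $R$-module of rank $n$. The enveloping algebra $U=\calU(L)$ is filtered by order, and $\gr U=\Sym L$ by the PBW theorem \cite{rinehart}. The algebra $\calU(L;E)=E\otimes_RU\otimes_RE^\vee$ has associated graded $\Sym L\otimes_R\End E$.

We recall the basic facts on jets from \cite{cvdb,bp}. The dual $J=\Hom_R(U,R)$ is a commutative algebra. It is complete for the ideal $\fm=\{j:j(1)=0\}$, and $\gr J=\Sym L^\vee$. The space $J(E)=\Hom_R(U\otimes_RE^\vee,R)$ is a free $J$-module with $J(E)/\fm J(E)=E$. Right multiplication on $U\otimes_RE^\vee$ makes $\calU(L;E)$ act $R$-linearly on $J(E)$. This action commutes with the flat $L$-connection
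\[
(\nabla^J_\xi j)(x)=\rho(\xi)(j(x))-j(\xi x).
\]
On $J$, an element $f\in R$ acts as multiplication by the jet $D\mapsto D(f)$, and $\xi\in L$ acts as a derivation. The connection $\nabla^J$ obeys the Leibniz rule for the products on $J$ and $J(E)$.

A frame $e_1,\dots,e_r$ of $L$ gives an isomorphism of $R$-algebras
\begin{equation}\label{exp}
J\to R[[y^1,\dots,y^r]],\qquad j\mapsto j\Big(\exp\sum_ay^ae_a\Big).
\end{equation}
It is multiplicative because the exponential is group-like, and bijective by PBW. Under \eqref{exp}, $e_a$ acts as a formal vector field $v_a$. Since $\sum y^ae_a$ commutes with its exponential,
\begin{equation}\label{euler}
\sum_ay^av_a=\sum_ay^a\partial/\partial y^a.
\end{equation}

\subsection{The Poisson complex}\label{poisson}
Let $S$ be a Poisson algebra graded by \emph{weight}, with bracket of weight $-1$. The main example is $\Sym L$, with $L$ in weight one. Let $\iota_\pi$ be the contraction on $\Omega_S$ with $\iota_\pi(df\,dg)=\{f,g\}$. The Koszul--Brylinski differential $\partial=[\iota_\pi,d]$ commutes with $\iota_\pi$, and
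\[
P(S)=(\Omega_S,\partial,d)
\]
is a mixed complex \cite{brylinski}. We filter it by weight.

Let $G_\bullet S\to S$ be the cotriple resolution of $S$ by free Poisson algebras on graded vector spaces. These are symmetric algebras on free Lie algebras, hence polynomial. The \emph{derived Poisson complex} is the direct sum total complex
\[
\LL P(S)=|P(G_\bullet S)|,
\]
again filtered by weight.

\begin{lemma}\label{derived}
The complex $\gr\LL P(S)$ is naturally quasi-isomorphic to $(C(S),b)$, compatibly with weights. If $S$ is ind-smooth, then $\LL P(S)\to P(S)$ is a filtered quasi-isomorphism. If $S_\bullet\to S$ is a simplicial resolution, so is $|\LL P(S_\bullet)|\to\LL P(S)$.
\end{lemma}
\begin{proof}
A simplicial resolution is a homotopy equivalence of simplicial vector spaces, and so are its tensor powers. Together with HKR this gives quasi-isomorphisms
\[
C(S)\leftarrow|C(G_\bullet S)|\to|\Omega_{G_\bullet S}|=\gr\LL P(S).
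\]
It follows that the two maps in the statement are quasi-isomorphisms when $\partial$ is omitted, in each weight and form degree. Now $\partial$ lowers the form degree. The filtration of $F_m$ by form degree is bounded below and exhaustive, so the claims follow.
\end{proof}

\subsection{Frames and gluing}
For a nonempty finite set $I$, let $\LR_I$ be the category of triples $\bR=(R,L,E)$ as in \S\ref{jets}, equipped with a frame of $L$ and a frame of $E$ for each $i\in I$. Morphisms are ring homomorphisms together with semilinear maps of the modules which preserve brackets, anchors and frames. Let $\Lambda_I$ be the algebra of polynomial forms on the simplex $\Delta^I$, with barycentric coordinates $t_i$ and differential $d_\Delta$.

A \emph{chart} is an open set $U_i\subset X$ with frames of $\calL$ and $\calE$. We use the set of all charts, so that no choices are made. For a finite set $I$ of charts put $U_I=\bigcap_{i\in I}U_i$. For every open $V$, the sections over $V\cap U_I$ form an object of $\LR_I$.

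Given complexes $M_I$ with compatible maps $M_{I'}\to M_I$ for $I'\subset I$, let $\Tot M$ be the complex of families $\omega_I\in\Lambda_I\otimes M_I$ such that $\omega_I|_{\Delta^{I'}}$ is the image of $\omega_{I'}$. For filtered complexes we take the union of the $\Tot F_mM$. Integration over simplices is a natural quasi-isomorphism from $\Tot M$ to the \v Cech complex, as one sees by filtering by skeleta \cite{bg,dupont}. This has two consequences.
\begin{itemize}
\item[(T1)] $\Tot$ preserves quasi-isomorphisms and exact triangles.
\item[(T2)] If $M$ is a presheaf, $M_I=M(V\cap U_I)$ and $V$ is small, then $M(V)\to\Tot M$ is a quasi-isomorphism.
\end{itemize}

\subsection{Characteristic classes}\label{cw}
Let $\bR\in\LR_I$. The $i$-th frame of $L$ is parallel for a unique connection $L\to\Omega^1_R\otimes_R L$. Let $\Gamma_{L,i}$ be its matrix in some reference frame, and put
\[
\Gamma_L=\sum_it_i\Gamma_{L,i},\qquad K_L=-d_\Delta\Gamma_L-u(d\Gamma_L+\Gamma_L^2).
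\]
Define $\Gamma_E$ and $K_E$ in the same way. The forms
\[
\Td(L)=\det\frac{K_L}{1-e^{-K_L}},\qquad\ch(E)=\tr e^{K_E}
\]
are independent of the reference frames, of degree zero, and closed under $d_\Delta+ud$. As $I$ varies they define cocycles in $(\Tot\Omega_X)[[u]]$. Multiplication by them is the cup product of the Main Theorem.

The term of order $j$ in the curvature involves only $\Omega_X^{\geq j}$, and is the simplicial Chern--Weil cocycle of a class in $\mathbb{H}^{2j}(X,\Omega_X^{\geq j})$. Applying $\rho^*$ gives the classes of \cite{bp}. Setting $u=0$ first leaves the Atiyah cocycle $-d_\Delta\Gamma_L$, and then $\rho^*$ gives the Todd class in $\bigoplus_jH^j(X,\bigwedge^j\calL^\vee)$ of \cite{cvdb}. Both statements hold up to the sign conventions of those papers.

\section{A trace on the Weyl algebra}\label{str}

In this section and the next we fix $\bR\in\LR_I$ and reference frames of $L$ and $E$. We write $\Lambda=\Lambda_I$ and $P=P(\Sym L)$. The frame of $L$ is $(e_a)$, the dual frame is $(\theta^a)$, and $[e_a,e_b]=c_{ab}^ce_c$. Repeated indices are summed.

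\subsection{The algebra of symbols}
We use three row vectors $p,\psi,\lambda$ and three column vectors $y,\theta,\phi$ of $r$ graded commuting variables each:
\[
\begin{array}{c|ccc|ccc}
&p_a&\psi_a&\lambda_a&y^a&\theta^a&\phi^a\\\hline
\text{degree}&0&-1&0&0&1&0\\
\text{weight}&1&1&1&-1&-1&-1
\end{array}
\]
The algebra $\Lambda\otimes\Omega_R$ and the variable $u$ have weight zero. Let $\fP$ be the polynomial algebra in these variables over $\Lambda\otimes\Omega_R$, and let
\[
\fB=M_n\big((\Lambda\otimes\Omega_R)[\theta,\psi][[y]][p]\big)[[\phi,\lambda,u]].
\]
Besides the pointwise product, $\fB$ carries the weight-preserving product
\[
f\star g=\sum_{\alpha\in\mathbb{N}^r}\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial_y^\alpha f\cdot\partial_p^\alpha g.
\]
Brackets always refer to $\star$, so $[p_a,y^b]=\delta_a^b$. This is the calculus of symbols with $y$ ordered to the right. It describes differential operators on power series in $y$, with $p=\partial_y$, and also operators on polynomials in $p$, with $y=-\partial_p$.

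Let $\fA\subset\fB$ consist of the elements whose weights are bounded above, and whose component of each given weight and power of $u$ is a matrix over $\fP$. It is a subalgebra for both products. Let $\fn$ be the ideal generated by $u$, the $\theta^a$ and the $dt_i$. It is nilpotent modulo every power of $u$.

We regard $\Omega_R[\theta,\phi]$ as the de Rham algebra of $\Omega_L=R[\theta]$, with $d\theta=\phi$. Let $\iota$ be its even derivation with $\iota(\omega)=0$ and $\iota(d\omega)=d_L\omega$ for $\omega\in\Omega_L$. Extend $d$ and $\iota$ to $\fB$ by letting them kill $\Lambda,p,\psi,\lambda,y,u$, and put
\[
\delta=[\iota,d]+d_\Delta+\lambda_a\partial_{\psi_a}.
\]
Then $\delta$ and $d$ are anticommuting differentials, they are derivations of $\star$, and $\delta=d_L+d_\Delta$ on $\Lambda\otimes\Omega_L$. The operator $[\iota,d]$ has weight $-1$. The other terms of $\delta$, and $d$, have weight zero.

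Put $H_0=p\phi+\lambda y$. For rational $\tau$, the $\star$-exponential of $\tau H_0$ is
\[
Z_\tau=\exp\big(\tau p\phi+\tau\lambda y-\tfrac12\tau^2\lambda\phi\big).
\]
It has weight zero, and
\[
Z_\tau\star f=Z_\tau\cdot f(p-\tau\lambda,y),\qquad f\star Z_\tau=Z_\tau\cdot f(p,y-\tau\phi).
\]
Hence the spaces $\fA_\tau:=Z_\tau\cdot\fA=Z_\tau\star\fA=\fA\star Z_\tau$ satisfy $\fA_\tau\star\fA_{\tau'}\subset\fA_{\tau+\tau'}$.

\begin{lemma}\label{duhamel}
Let $H'\in\fA$ have degree zero and weights $\leq0$. Suppose that $H'$ lies in the ideal generated by $\fn$ and $\phi$, and that its weight zero component lies in $\fn$. Then $\exp_\star\tau(H_0+H')=h_\tau\star Z_\tau$, where $h_\tau\in\fA$ has weights $\leq0$ and each of its components is polynomial in $\tau$.
\end{lemma}
\begin{proof}
The exponential converges in $\fB$. Duhamel's formula gives
\[
h_\tau=\sum_{N\geq0}\int_{0\leq x_1\leq\dots\leq x_N\leq\tau}H'(x_1)\star\dots\star H'(x_N)\,dx,
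\]
where $H'(x)$ arises from $H'$ by the substitution $p\mapsto p-x\lambda$, $y\mapsto y+x\phi$. It satisfies the same hypotheses as $H'$. Fix a weight and a power of $u$. In a contribution to this component, boundedly many factors have negative weight and boundedly many lie in $\fn$. So only finitely many $N$ contribute.
\end{proof}

\subsection{The trace}
Identify $\Lambda\otimes P$ with $(\Lambda\otimes\Omega_R)[p,\psi]$ by $e_a=p_a$ and $de_a=\psi_a$. Put
\[
\Psi=p\phi+\psi\theta+\lambda(y-\tfrac12\phi).
\]
Since $e^{\psi\theta}$ is an invertible polynomial, $\fA_1=e^\Psi\cdot\fA$. A \emph{total derivative} is a finite sum of partial derivatives with respect to $p$, $\psi$, $y$ and $\lambda$.

\begin{lemma}\label{reduce}
For each $f\in\fP$ there is a unique $\langle f\rangle\in\Lambda\otimes P$ such that $e^\Psi(f-\langle f\rangle)$ is a total derivative of elements of $e^\Psi\fP$. The map $f\mapsto\langle f\rangle$ preserves degree and weight.
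\end{lemma}
\begin{proof}
Use $z=y-\phi/2$ as a variable in place of $y$. On the factor $f$ of $e^\Psi f$, the four kinds of derivatives act as
\[
\phi+\partial_p,\qquad\theta+\partial_\psi,\qquad\lambda+\partial_z,\qquad z+\partial_\lambda.
\]
These are the conjugates of $\phi,\theta,\lambda,z$ by $e^{\mathsf N}$, where
\[
\mathsf N=\partial_{p_a}\partial_{\phi^a}+\partial_{\psi_a}\partial_{\theta^a}+\partial_{\lambda_a}\partial_{z^a}.
\]
The operator $\mathsf N$ is locally nilpotent, has degree and weight zero, and kills $\Lambda\otimes P$. So $\langle f\rangle$ is the value of $e^{-\mathsf N}f$ at $\phi=\theta=\lambda=z=0$.
\end{proof}

As $P$ has no negative weights, the formula
\[
\Tr\colon\fA_1\to(\Lambda\otimes P)[[u]],\qquad\Tr(e^\Psi f)=\langle\tr f\rangle,
\]
makes sense when applied to each component of $f$. The map $\Tr$ is $\K[[u]]$-linear, preserves weights and kills total derivatives.

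\begin{proposition}\label{trace}
Let $F\in\fA_1$.
\begin{itemize}
\item[$i)$] $\Tr[F_1,F_2]=0$ for $F_1\in\fA_\tau$ and $F_2\in\fA_{1-\tau}$.
\item[$ii)$] $\Tr(dF)=d\Tr F$ and $\Tr(\delta F)=(\partial+d_\Delta)\Tr F$.
\item[$iii)$] Let $v$ be one of the vectors $\psi,y,\lambda$. Let $\nu$ be a vector of scalar elements of $\fA$ which is independent of $v$, has the same degree as $v$, and has no larger weight. If $v\neq\psi$, assume that its entries lie in $\fn$. Then $\Tr F(v+\nu)=\Tr F$.
\item[$iv)$] If $M\equiv1\bmod\fn$ is an $r\times r$ matrix of degree zero over $(\Lambda\otimes\Omega_R)[[u]]$, then $\Tr F(My)=\det(M)^{-1}\Tr F$.
\end{itemize}
\end{proposition}
\begin{proof}
$i)$ Let $g\in\fA$. Modulo total derivatives, both $\tr(\partial_y^\alpha g\,\partial_p^\alpha F)$ and $\tr(\partial_p^\alpha g\,\partial_y^\alpha F)$ equal $(-1)^{|\alpha|}\tr(\partial_y^\alpha\partial_p^\alpha g\cdot F)$. Each component of $\tr[g,F]$ involves finitely many $\alpha$, so $\Tr[g,F]=0$. Taking $H_0$ as the first entry of the bracket, we see that $\Tr(Z_\tau\star g\star Z_{1-\tau})$ has zero derivative in $\tau$. Its components are polynomial in $\tau$, so it is constant. Thus both elements of $\fA$ and the $Z_\tau$ can be moved cyclically under $\Tr$, which proves $i)$.

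$ii)$ The term $\lambda_a\partial_{\psi_a}F$ is a total derivative. The operators $d$, $\iota$ and $d_\Delta$ preserve total derivatives. It therefore suffices to evaluate them on $e^\Psi Q$ with $Q\in\Lambda\otimes P$. For $f$ independent of $y$ and $\lambda$ we have
\[
\langle\phi^af\rangle=-\langle\partial_{p_a}f\rangle,\qquad\langle\theta^af\rangle=-\langle\partial_{\psi_a}f\rangle,\qquad\langle\lambda_af\rangle=0.
\]
Write $d_R$ for the differential of $\Omega_R$. Since $d\Psi=-\psi\phi$,
\[
\Tr d(e^\Psi Q)=(d_R+\psi_a\partial_{p_a})Q,
\]
which is the de Rham differential of $Q$ in $P$. Next, $\iota(\phi^c)=-\frac12c_{ab}^c\theta^a\theta^b$, and $\iota=\theta^a\iota_{\rho(e_a)}$ on $\Omega_R$. Hence
\[
\Tr\iota(e^\Psi Q)=\big(-\tfrac12c_{ab}^cp_c\,\partial_{\psi_a}\partial_{\psi_b}-\partial_{\psi_a}\iota_{\rho(e_a)}\big)Q.
\]
This contraction sends $\psi_a\psi_b$ to $c_{ab}^cp_c$, $\psi_a\,df$ to $\rho(e_a)f$, and $\Omega^2_R$ to zero. So it is $\iota_\pi$, and $[\iota,d]$ induces $\partial$. The claim for $d_\Delta$ is clear.

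$iii)$ By Taylor's formula, $F(v+\nu)-F=\sum_{\alpha\neq0}\pm\partial_v^\alpha(\nu^\alpha F)/\alpha!$. The sum is finite modulo each power of $u$.

$iv)$ Put $A=\log M$ and $F_x=\det(e^{xA})F(e^{xA}y)$. Modulo each power of $u$ this is polynomial in $x$, and $dF_x/dx=\partial_{y^a}((Ay)^aF_x)$ is a total derivative.
\end{proof}

\section{The character map}\label{sch}

\subsection{The Fedosov connection}
By \eqref{exp}, the $i$-th frame of $L$ determines an $R$-linear splitting $\sigma_i\colon L^\vee\to\fm$ of $\fm\to\fm/\fm^2=L^\vee$. The $i$-th frame of $E$ identifies $J(E)$ with $J^n$, and so determines an $R$-linear splitting $\eta_i\colon E\to J(E)$. The combinations $\sum t_i\sigma_i$ and $\sum t_i\eta_i$ are again splittings. After extending scalars to polynomials in $t$ and completing, they give an isomorphism
\[
\widehat{\Sym}\,L^\vee\otimes_RE\cong J(E)
\]
which is the identity on the associated graded. In the reference frames the left hand side consists of columns of power series in $y$.

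Under this isomorphism, $a\in F_m\calU(L;E)$ becomes a differential operator of order at most $m$. We regard it as an element $a\in\fA$. Its weights are at most $m$, and its component of weight $m$ is the principal symbol $\bar a(p)\in\Sym^mL\otimes_R\End E$.

The flat connection $\nabla^J+d_\Delta$ becomes $\delta+\Theta$. Here $\Theta\in\fA$ is linear in $\theta$ and $dt$, and its coefficients are formal vector fields plus matrix-valued functions. We have $(\nabla^J_{e_a}\sigma_i(\theta^b))(1)=-\delta_a^b$. Moreover, the coefficients of $dt$ raise the order in $y$, because the associated graded isomorphism does not depend on $t$. Therefore
\begin{equation}\label{theta}
\Theta=-p\theta+(\text{terms of weight}\leq-1).
\end{equation}
Flatness, and the fact that $\calU(L;E)$ commutes with $\nabla^J$, give
\begin{equation}\label{mc}
\delta\Theta+\Theta\star\Theta=0,\qquad\delta a+[\Theta,a]=0.
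\end{equation}

The connections of \S\ref{cw} induce a connection $d+\hat\Gamma$ on $\widehat{\Sym}\,L^\vee\otimes_RE$, with symbol
\[
\hat\Gamma=-p\Gamma_Ly+\tr\Gamma_L+\Gamma_E.
\]
Define two odd derivations of $\fB$ by
\[
\nabla=d+\ad(\hat\Gamma-\psi y),\qquad D=\delta+\ad\Theta+u\nabla.
\]
Thus $D=\delta+ud+\ad\omega$ with $\omega=\Theta+u(\hat\Gamma-\psi y)$. By \eqref{mc}, the curvature $(\delta+ud)\omega+\omega\star\omega$ equals $-uH$, where
\begin{equation}\label{H}
\begin{split}
H&=H^\flat+\lambda y+[\Theta+u\hat\Gamma,\psi y],\\
H^\flat&=-d\Theta-\delta\hat\Gamma-[\Theta,\hat\Gamma]-u(d\hat\Gamma+\hat\Gamma\star\hat\Gamma).
\end{split}
\end{equation}
We have $D^2=-u\ad H$, and $u$ is not a zero divisor. With the Bianchi identity and \eqref{mc} this gives, for $a\in\calU(L;E)$,
\begin{equation}\label{bianchi}
DH=0,\qquad Da=u\nabla a,\qquad D\nabla a=-[H,a].
\end{equation}

The weights of $H$ are $\leq0$. By \eqref{theta}, its component of weight zero is
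\begin{equation}\label{H0}
H^{(0)}=p\tilde\phi+\psi\theta+\mu y+\tr K_L+K_E,
\end{equation}
where
\[
\tilde\phi=\phi+\Gamma_L\theta,\qquad\mu=\lambda+u\psi\Gamma_L-pK_L.
\]
Every term of $H-\lambda y$ contains one of $\theta,\phi,dt,u$. So $H'=H-H_0$ satisfies the hypotheses of Lemma \ref{duhamel}. From now on $e^{\tau H}$ denotes the $\star$-exponential.

\subsection{The character formula}
For $a_0,\dots,a_k\in\calU(L;E)$ define
\begin{equation}\label{chi}
\chi_I(a_0\otimes\dots\otimes a_k)=\int_{\Delta^k}\Tr\big(a_0\,e^{\tau_0H}\,\nabla a_1\,e^{\tau_1H}\cdots\nabla a_k\,e^{\tau_kH}\big)\,d\tau.
\end{equation}
All products are $\star$-products, and $\Delta^k=\{\tau_j\geq0,\ \sum\tau_j=1\}$ has volume $1/k!$. By Lemma \ref{duhamel} the argument of $\Tr$ lies in $\fA_1$, and each component of the integrand is polynomial in $\tau$. So the integral is defined algebraically. Since $\nabla1=0$, the formula descends to normalized chains.

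\begin{proposition}\label{chain}
The map $\chi_I$ is a filtered $S$-morphism $C(\calU(L;E))\to\Lambda\otimes P$. That is, it preserves the filtrations and
\[
(d_\Delta+\partial+ud)\circ\chi_I=\chi_I\circ(b+uB).
\]
\end{proposition}
\begin{proof}
The first claim holds because $\nabla$, $e^{\tau H}$ and $\Tr$ do not raise weights. By Proposition \ref{trace}, $(d_\Delta+\partial+ud)\Tr=\Tr D$. Hence, by \eqref{bianchi}, the left hand side applied to $a=a_0\otimes\dots\otimes a_k$ is
\[
u\int\Tr\big(\nabla a_0\,e^{\tau_0H}\cdots\nabla a_k\,e^{\tau_kH}\big)
+\sum_{j=1}^k(-1)^j\int\Tr\big(a_0\cdots e^{\tau_{j-1}H}[H,a_j]e^{\tau_jH}\cdots\big).
\]
In $\chi_I(Ba)$, rotate each term so that it starts with $\nabla a_0$. The signs of the rotation cancel those in $B$. The inserted $1$ splits one of the $k+1$ intervals and contributes its length. These lengths add up to $1$, so the first integral is $\chi_I(Ba)$.

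In the $j$-th term of the sum, $e^{\tau_{j-1}H}[H,a_j]e^{\tau_jH}$ is the derivative of $e^{\tau_{j-1}H}a_je^{\tau_jH}$ with respect to $\tau_{j-1}$, with $\tau_{j-1}+\tau_j$ fixed. Integrating gives a term containing $a_j\nabla a_{j+1}$, minus a term containing $(\nabla a_{j-1})a_j$. For $j=1$ the second term contains $a_0a_1$ instead. For $j=k$ the first contains $a_ka_0$, by cyclicity. The Leibniz rule for $\nabla$ now combines these terms into $\chi_I(ba)$.
\end{proof}

\subsection{Gluing}
\begin{lemma}\label{frame}
The map $\chi_I$ does not depend on the reference frames. It is natural for morphisms in $\LR_I$, and its restriction to a face $\Delta^{I'}$ is $\chi_{I'}$.
\end{lemma}
\begin{proof}
The last two claims follow from the first and the construction. Let $e'=eg$ be another frame of $L$, and put $\gamma=dg\,g^{-1}$. Identify the two algebras of symbols by
\begin{gather*}
(p',\psi',\lambda')=(pg,\psi g,\lambda g),\\
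y'=g^{-1}y,\qquad\theta'=g^{-1}\theta,\qquad\phi'=g^{-1}(\phi-\gamma\theta),
\end{gather*}
and conjugate the matrices by the change of frame of $E$.

The two traces agree. Indeed, they kill the same total derivatives, and
\[
\Psi'=p\phi+(\psi-p\gamma)\theta+\lambda(y-\tfrac12\phi+\tfrac12\gamma\theta).
\]
Translating $y$ and $\psi$ by Proposition \ref{trace}$\,iii)$, we get
\[
\Tr\big(e^{\Psi'}Q(p',\psi')\big)=Q(pg,\psi g+p\,dg)=Q(e',de').
\]
This is the value of the primed trace, and by Lemma \ref{reduce} these values determine it.

The operators $\delta+\Theta$ and $d+\hat\Gamma$ on $\widehat{\Sym}\,L^\vee\otimes_RE$ are intrinsic, and $-uH^\flat$ is the curvature of $\delta+\Theta+u(d+\hat\Gamma)$. Hence $H^\flat$, $\psi y$, $\lambda y$ and $\nabla a$ are unchanged. The element $\Theta+u\hat\Gamma$ changes by a matrix independent of $p$ and $y$, plus the linear vector field with matrix $\pm(\delta g+u\,dg)g^{-1}$. By \eqref{H}, $H$ therefore changes by $\nu y$, where $\nu$ is linear in $\psi$ with coefficients in $\fn$ and does not involve $\lambda$. In the argument of $\Tr$ in \eqref{chi}, the variable $\lambda$ enters only through the term $\lambda y$ of $H$. So this argument changes by the translation $\lambda\mapsto\lambda+\nu$, which does not affect $\Tr$.
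\end{proof}

By the lemma, the $\chi_I$ assemble to a filtered $S$-morphism of presheaves
\[
C(\calU(\calL;\calE))\to\Tot P(\Sym\calL).
\]
By (T2) this is a morphism $\chi\colon C(\calU(\calL;\calE))\to P(\Sym\calL)$ in $\calD(X)$.

\section{The index theorem}\label{sit}

\subsection{The leading term}
\begin{proposition}\label{leading}
Let $a_j\in F_{m_j}\calU(L;E)$ have principal symbol $\bar a_j$, and put $\nabla^E=d+\ad\Gamma_E$ on $\Lambda\otimes\Omega_{\Sym L}\otimes_R\End E$. The component of weight $\sum m_j$ of $\chi_I(a_0\otimes\dots\otimes a_k)$ is
\[
\Td(L)\int_{\Delta^k}\tr\big(\bar a_0\,e^{\tau_0K_E}\,\nabla^E\bar a_1\cdots\nabla^E\bar a_k\,e^{\tau_kK_E}\big)\,d\tau.
\]
For scalar symbols this equals $\Td(L)\ch(E)\,\HKR(\bar a_0\otimes\dots\otimes\bar a_k)$.
\end{proposition}
\begin{proof}
The component in question is obtained from \eqref{chi} by replacing $H$ with $H^{(0)}$ and $a_j$ with $\bar a_j$. Note that
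\begin{equation}\label{nabla}
\nabla\bar a=d_R\bar a+(\psi+p\Gamma_L)_c\,\partial_{p_c}\bar a+[\Gamma_E,\bar a]
\end{equation}
does not involve $y$ or $\lambda$.

Let symbols act on polynomials in $p$, with $y=-\partial_p$. By \eqref{H0}, $H^{(0)}$ is the sum of a multiplication operator and the affine vector field $-\mu\,\partial_p$. Write $K=K_L$. Along the flow of this vector field $\dot p=-\mu$ and $\dot\mu=\mu K$, so
\[
p(x)=p-\mu\,\frac{e^{xK}-1}{K}.
\]
Put $M_1=(e^K-1)/K$ and $M_2=(e^K-1-K)/K^2$. Then $p(1)=p-\mu M_1$ and $\int_0^1p(x)\,dx=p-\mu M_2$. The operator under the trace thus sends $f(p)$ to
\[
G(p,\mu)\exp\big((p-\mu M_2)\tilde\phi+\psi\theta+\tr K\big)\,f(p-\mu M_1).
\]
Here, with $x_j=\tau_0+\dots+\tau_{j-1}$,
\[
G(p,\mu)=\bar a_0(p)\,e^{\tau_0K_E}\,(\nabla\bar a_1)(p(x_1))\cdots(\nabla\bar a_k)(p(x_k))\,e^{\tau_kK_E}.
\]
The symbol of this operator is
\[
e^{\tr K}\,G(p,\mu)\exp\big(p\tilde\phi+\psi\theta+\mu(M_1y-M_2\tilde\phi)\big).
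\]

We evaluate $\Tr$ on it. The $y$-derivative of the exponential is $\mu M_1$ times the exponential, and $M_1$ is invertible. Hence we may replace $G(p,\mu)$ by $G(p,0)$, in which every $p(x_j)$ equals $p$. Now apply Proposition \ref{trace}$\,iii)$ and $iv)$ in four steps.
\begin{enumerate}
\item Translate $\lambda$ so that $\mu$ becomes $\lambda$.
\item Replace $M_1y$ by $y$. This produces the factor $\det(M_1)^{-1}$.
\item Translate $y$ by $M_2\tilde\phi-\frac12\phi$, which lies in $\fn$.
\item Replace $\psi$ by $\psi-p\Gamma_L$.
\end{enumerate}
The exponent has become $\Psi$, and \eqref{nabla} has become $\nabla^E\bar a$. The remaining scalar factor is
\[
e^{\tr K}\det(M_1)^{-1}=\det\frac{K}{1-e^{-K}}=\Td(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the diagram in part $ii)$ of the Main Theorem]
Elements of $R$ have order zero, and $P$ has no negative weights. So on $C(R)$ the map $\chi_I$ equals its leading term $\Td(L)\ch(E)\HKR$. This is an identity of cochains, valid for every $I$.
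\end{proof}

\subsection{The quasi-isomorphism}
To treat arbitrary rings, we resolve $\bR$ by Lie--Rinehart algebras of the same rank over ind-smooth rings.

Fix an element $0\in I$. An object of $\LR_I$ amounts to a commutative algebra $R$ with $r$ derivations, structure functions $c_{ab}^c\in R$, and $|I|-1$ pairs of transition matrices with their inverses, all subject to equations. So $\LR_I$ is a variety of algebras, and the functor $\bR\mapsto R$ to vector spaces has a left adjoint $\mathsf F_I$.

\begin{lemma}\label{free}
For every vector space $W$, the ring underlying $\mathsf F_I(W)$ is the tensor product of a smooth algebra and a polynomial algebra.
\end{lemma}
\begin{proof}
Let $A$ be a commutative algebra. Let $\mathcal N(A)$ be the set of $r$-tuples $v=(v_a)$ of formal vector fields over $A$ which satisfy \eqref{euler}. That equation forces $v_a(0)=\partial/\partial y^a$, so $v$ is a frame of the Lie--Rinehart algebra of formal vector fields over $A[[y]]$. Together with arbitrary transition matrices, it makes $A[[y]]$ an object of $\LR_I$. Call such a structure \emph{normal}.

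We claim that ring homomorphisms $g\colon R\to A$ correspond bijectively to pairs consisting of a normal structure on $A[[y]]$ and a morphism $h\colon\bR\to A[[y]]$ in $\LR_I$.

Given $g$, apply it to the coefficients of the vector fields $v_a$ of \S\ref{jets}, formed with the frame numbered $0$. Put
\[
h_g(f)=g\big(\exp(y^a\rho(e_a))f\big),
\]
and take the images under $h_g$ of the transition matrices. Since $J$ is a $U$-module on which $f$ acts as multiplication by its jet, $h_g$ is a morphism. Also $h_g(f)(0)=g(f)$.

Conversely, let $(v,h)$ be a pair as above and put $g(f)=h(f)(0)$. We must show that the construction returns $(v,h)$. By naturality we may assume that $\bR=A[[y]]$ and $h=\mathrm{id}$. By \eqref{euler}, the line $x\mapsto xz$ is an integral curve of $z^av_a$, for a formal constant vector $z$. Hence $(\exp(z^av_a)f)(0)=f(z)$, that is, $h_g=\mathrm{id}$. As $h_g$ is a morphism, the two normal structures coincide. This proves the claim.

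The ring underlying $\mathsf F_I(W)$ therefore represents the functor
\[
A\mapsto\mathcal N(A)\times(GL_r\times GL_n)(A[[y]])^{|I|-1}\times\Hom_\K(W,A[[y]]).
\]
Equation \eqref{euler} is a system of affine linear conditions over $\K$, finite in each degree in $y$. So this functor is a product of $(GL_r\times GL_n)^{|I|-1}$ and affine lines.
\end{proof}

\begin{proof}[Proof of part $i)$ of the Main Theorem]
For $\bR\in\LR_I$, let $\bR^I_\bullet\to\bR$ be the cotriple resolution defined by $\mathsf F_I$. Let $\calU^I_\bullet$ and $S^I_\bullet$ be its twisted enveloping algebra and its symmetric algebra, and write $\calU$ and $S$ for those of $\bR$. For $I'\subset I$, the forgetful functor $\LR_I\to\LR_{I'}$ gives compatible maps $\bR^{I'}_\bullet\to\bR^I_\bullet$. Apply this to the sections over $V\cap U_I$, with $V$ small. We obtain a zigzag of presheaves
\begin{multline}\label{zigzag}
C(\calU)\to\Tot C(\calU)\leftarrow\Tot|C(\calU^I_\bullet)|\xrightarrow{\ \chi\ }\Tot|P(S^I_\bullet)|\\
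\leftarrow\Tot|\LL P(S^I_\bullet)|\to\Tot\LL P(S)\leftarrow\LL P(S).
\end{multline}
The arrow $\chi$ is the $\Lambda_I$-linear extension of $\chi_I$, applied in each simplicial degree. It is well defined by Lemma \ref{frame}. We show that every arrow is a filtered quasi-isomorphism.

For the two outer arrows this is (T2). The map $R^I_\bullet\to R$ is a homotopy equivalence of simplicial vector spaces. By PBW the same holds for $S^I_\bullet\to S$ and $\gr\calU^I_\bullet\to\gr\calU$. With (T1), this settles the second arrow. The fourth and fifth arrows are covered by Lemma \ref{derived} and (T1), because $S^I_\bullet$ is ind-smooth in each degree by Lemma \ref{free}.

For $\chi$, the filtrations start in weight zero, so it suffices to treat the associated graded map at $u=0$. The inclusion of scalars
\[
C(S^I_\bullet)\to C(M_n(S^I_\bullet))=\gr C(\calU^I_\bullet)
\]
is a quasi-isomorphism, since its composite with the Morita trace is multiplication by $n$. By Proposition \ref{leading}, the composite of this inclusion with $\gr\chi$ is
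\[
\Td(L)\ch(E)\cdot\Tot(\HKR).
\]
Here $\Tot(\HKR)$ is a quasi-isomorphism by Lemma \ref{free} and (T1). At $u=0$ the closed form $\Td(L)\ch(E)$ equals $n$ plus terms of positive degree on the simplex. It is therefore invertible, and multiplication by it is an automorphism. So $\gr\chi$ is a quasi-isomorphism.

We define $\LL\chi$ by \eqref{zigzag}. The augmentations $\bR^I_\bullet\to\bR$ and the naturality of $\chi_I$ show that its composite with $\LL P\to P$ is the map $\chi$ of Section \ref{sch}. This also completes the proof of part $ii)$.
\end{proof}

If the stalks of $\calO_X$ are ind-smooth, Lemma \ref{derived} shows that $\chi$ itself is an isomorphism. There is also a statement without sheaves.

\begin{corollary}
Let $(R,L)$ be a Lie--Rinehart algebra, with $R$ any commutative $\K$-algebra and $L$ finitely generated projective of constant rank. Then $C(\calU(L))$ and $\LL P(\Sym L)$ are isomorphic in the filtered derived category of mixed complexes.
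\end{corollary}
\begin{proof}
Form \eqref{zigzag} with $V=\operatorname{Spec}R$, using only a finite cover by principal open charts. Only the two outer arrows need a new argument. On the associated graded, each is the augmentation of the \v Cech complex of $C(\Sym L)$, by PBW and Lemma \ref{derived}. This is a quasi-isomorphism because Hochschild homology commutes with localization \cite[1.1.17]{loday}.
\end{proof}

The complex $\LL P$ is graded by form degree minus weight. This grading is preserved by $\partial$ and raised by one by $d$. So the Hochschild homology of $\calU(L)$ acquires a Hodge decomposition over any base ring.

\subsection{The optimal shift}
\begin{proof}[Proof of part $iii)$ of the Main Theorem]
Let $z^*\colon\Omega_{\Sym L}\to\Omega_R$ be restriction to the zero section. Since $[\iota_\pi,d]=\partial$ and $[\iota_\pi,\partial]=0$, we have
\[
e^{-\iota_\pi/u}(\partial+ud)=ud\,e^{-\iota_\pi/u}.
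\]
The map $\rho^*z^*$ intertwines $d$ and $d_L$, and multiplying $m$-forms by $u^{-m}$ turns $ud_L$ into $d_L$. Hence
\[
\kappa_s(\alpha)=\sum_{j,m}\frac{(-1)^j}{j!}\,u^{s-j-m}\big(\rho^*z^*\iota_\pi^j\alpha\big)_m
\]
is a chain map $P((u))\to\Omega_L[2s]((u))$. The subscript $m$ denotes the component in $\Omega^m_L$.

We claim that no negative powers of $u$ occur. Let $\alpha$ be a monomial in $p$ and $\psi$ times a form $\beta\in\Omega_R$. The contraction $\iota_\pi$ is linear over $\Sym L$, and contracting two $\psi$'s produces a factor $p$. So $z^*\iota_\pi^j\alpha$ vanishes unless $\alpha=\psi_{a_1}\cdots\psi_{a_j}\beta$. In that case
\[
\rho^*z^*\iota_\pi^j\alpha=\pm j!\,\iota_{e_{a_1}}\cdots\iota_{e_{a_j}}\rho^*\beta.
\]
For the component of degree $m$ we need $\beta\in\Omega_R^{j+m}$. Then $\rho^*\beta=0$ if $j+m>s$, which proves the claim.

Thus $\kappa_s$ is an $S$-morphism $P(\Sym\calL)\to\Omega_\calL[2s]$, and we put $\Phi_s=\kappa_s\circ\chi$. On $\Omega^m_X$ the map $\kappa_s$ is $u^{s-m}\rho^*$. The rescaling turns $K_L$ and $K_E$ into $-u^{-1}$ times the curvatures of the simplicial $\calL$-connections. Formula \eqref{star} now follows from part $ii)$.
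\end{proof}

\begin{proof}[Proof of part $iv)$ of the Main Theorem]
Suppose that the anchor has rank $q$ at $x\in X$. We first find, near $x$, functions $f_1,\dots,f_q$ and commuting sections $\xi_1,\dots,\xi_q$ of $\calL$ with $\rho(\xi_i)f_j=\delta_{ij}$. This is part of the local splitting theorem \cite{fernandes}; we recall an argument that works in both categories.

If $q>0$, choose $f_1$ and $\xi_1$ with $\rho(\xi_1)f_1=1$, and let $Y$ be the level set of $f_1$ through $x$. The elements of $\calL|_Y$ with anchor tangent to $Y$ form a Lie algebroid over $Y$, whose anchor has rank $q-1$ at $x$. By induction we find the remaining $f_j$ and $\xi_j$ on $Y$. Extend them by solving the ordinary differential equations $\rho(\xi_1)f_j=0$ and $[\xi_1,\xi_j]=0$. The expressions $\rho(\xi_i)f_j-\delta_{ij}$ and $[\xi_i,\xi_j]$ are invariant under $\xi_1$ and vanish on $Y$, so they vanish.

After trivializing $\calE$, we obtain a unital homomorphism from the Weyl algebra $A_q$ to the stalk $\calU(\calL;\calE)_x$. The Hochschild homology of $A_q$ is concentrated in homological degree $2q$ \cite{wodzicki}. The exact sequences
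\[
HC^-_{2j+2}(A_q)\xrightarrow{\ u\ }HC^-_{2j}(A_q)\to HH_{2j}(A_q),\qquad0\leq j<q,
\]
show that the class of $1$ in $HC_0^-(A_q)$ is divisible by $u^q$.

A morphism $\Phi\colon C(\calU(\calL;\calE))\to\Omega_\calL[2s]$ induces a $u$-linear map on the negative cyclic homology of stalks. Hence
\[
\Phi(1)\in\prod_{j\geq0}u^jH^{2s-2j}(\Omega_{\calL,x})
\]
is divisible by $u^q$. The negative cyclic homology of $\Omega_{\calL,x}$ has no $u$-torsion. So if \eqref{star} holds after inverting $u$, the coefficient of $u^s$ in $\Phi(1)$ is $n\neq0$ in $H^0(\Omega_{\calL,x})$. This forces $q\leq s$.
\end{proof}

\begin{remark}\label{unique}
By construction $\Phi_r=u^{r-s}\Phi_s$. In particular $\Phi_r$ vanishes on Hochschild homology when $s<r$.

In the periodic theory, \eqref{star} determines the character map on the subcomplex $\bigcup_mF_mC(\calU(\calL;\calE))((u))$ of chains of bounded order. Indeed, the Euler derivation acts on the periodic complex of $\gr_m$ as multiplication by $m$, and it is null-homotopic there \cite[\S4.1]{loday}. So the inclusion of $C(\calO_X)((u))$ in that subcomplex is a quasi-isomorphism. Once normalizations are matched, $\Phi_r$ therefore agrees on this subcomplex with the character map of \cite{bp}.
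\end{remark}

\begin{example}
The Todd class cannot be removed from part $ii)$ by choosing another isomorphism in part $i)$. Let $X=\mathbb{P}^1$, let $\calL$ be the tangent sheaf and let $\calE=\calO_X$. The Liouville form $p\,dx$ is globally defined and $\partial(p\,dx)=1$. So the class of $1$ vanishes in the hypercohomology of $(P,\partial)$. On the other hand, \eqref{star} gives
\[
\Phi_1(1)\equiv\tfrac12c_1(\calL)\neq0\pmod u.
\]
So $1$ is nonzero in the hypercohomology of $(C(\calU(\calL)),b)$, and no isomorphism between the two complexes sends $1$ to $1$.
\end{example}

\end{document}
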